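\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newcommand{\nmc}{\textsc{Node Multiway Cut}\xspace}
\newcommand{\vcamm}{\textsc{Vertex Cover above Maximum Matching}\xspace}
\newcommand{\asat}{\textsc{Almost 2-SAT}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{reduction}{Reduction}
\newtheorem*{branch}{Branching rule}

\begin{document}

\title{On Multiway Cut above the LP bound: a proof by splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cygan, Pilipczuk,
Pilipczuk and Wojtaszczyk that \nmc can be solved in $O^*(4^{k-LP})$ time,
where $LP$ is the optimum of the natural relaxation. The proof rests on one
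elementary lemma, which splits a vertex weighting that keeps the terminals at
distance $r$ into weightings for distances $2$ and $r-2$. Half-integrality and
persistence of the relaxation each follow from it in a few lines, without
duality, flows or submodularity.
\end{abstract}

\section{Introduction}

Two vertices of a graph can be separated optimally by a maximum flow
computation, but separating three from one another is already
NP-hard~\cite{dahlhaus}. This paper concerns the vertex-deletion form of the
problem, with any number of terminals. A \emph{$T$-path} is a path whose ends
are two distinct vertices of $T$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\nmc\\
\textbf{Input:} A triple $I=(G,T,k)$, where $G=(V,E)$ is a graph,
$T\subseteq V$ is its set of terminals, and $k\in\mathbb{Z}$.\\
\textbf{Question:} Is there a \emph{solution}, that is, a set of at most $k$
non-terminals that meets every $T$-path?
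\end{minipage}}
\medskip

Allowing vertices to be deleted fractionally gives the relaxation
\begin{equation}\label{eq:lp}
\text{minimize } \sum_{v\in V}x_v
\quad\text{subject to}\quad
\sum_{v\in P}x_v\ge 1 \text{ for all $T$-paths $P$},\qquad
x\ge 0,\qquad x=0 \text{ on } T.
\end{equation}
Let $LP(I)$ be its optimum, with $LP(I)=\infty$ when two terminals are
adjacent, and put $L(I)=k-LP(I)$. Cygan, Pilipczuk, Pilipczuk and
Wojtaszczyk~\cite{cppw} proved that \nmc can be solved in $O^*(4^{L(I)})$
time.\footnote{The $O^*$ notation hides a polynomial in the input size. In
running times, a negative exponent is to be read as zero.}

Their proof imports two theorems about~\eqref{eq:lp}. The first, due to Garg,
Vazirani and Yannakakis~\cite{gvy}, is \emph{half-integrality}: some optimum
takes values in $\{0,\frac12,1\}$. It is obtained from complementary slackness
with an optimal fractional packing of paths. The second, due to
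Guillemot~\cite{guillemot}, is \emph{persistence}: given an optimum, some
minimum multiway cut avoids all vertices at distance zero from the terminals.
On top of these, the analysis in~\cite{cppw} determines the LP optimum of a
reduced instance in order to show that branching makes progress.

Later proofs place these properties in more general settings. Iwata,
Wahlstr\"om and Yoshida~\cite{iwy} obtain them from $k$-submodular relaxations
of valued constraint satisfaction problems. Lee and Wahlstr\"om~\cite{lw} extend
the complementary slackness argument to biased graphs. Iwata, Yamaguchi and
Yoshida~\cite{iyy} prove half-integrality by an augmenting path algorithm, and
persistence by an encoding into $k$-submodular functions.

\paragraph{Our results}

In Section~\ref{sec:alg} we reprove the $O^*(4^{L(I)})$ bound, using as the only
outside fact that linear programs can be solved in polynomial
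time~\cite{khachiyan}. The main step is Lemma~\ref{lem:split}: if a weighting
keeps the terminals at distance at least $r\ge3$ and has no value strictly
between $0$ and $1$, then it is the sum of an integral weighting for distance $2$
and a weighting for distance $r-2$. We use this twice.
\begin{itemize}
\item Split a large multiple of an LP optimum. The first summand is twice a
half-integral optimum.
\item Split the sum of a solution and twice a half-integral optimum. The second
summand gives a solution that follows the integral values of that optimum on
the neighbours of the terminals.
\end{itemize}
The second argument treats the values $0$ and $1$ alike. Deletion and
contraction therefore play symmetric roles in the algorithm, and the running
time follows without any description of reduced instances.
Section~\ref{sec:other} recovers the other running times of~\cite{cppw}.

Several ingredients are borrowed. The branching rule and the measure $L(I)$ are
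those of~\cite{cppw}, who build on Xiao~\cite{xiao}. Fixing a variable whenever
this leaves the LP optimum unchanged is standard in LP-branching~\cite{iwy} and
goes back to Nemhauser and Trotter~\cite{nt}. The first summand in
Lemma~\ref{lem:split} is, up to a factor of two, the rounding of~\cite{gvy}.
For vertex covers, a decomposition of this kind is known: Herzog, Hibi and
Trung~\cite[Theorem~5.1]{hht} show that integral covers of any order decompose
into covers of order at most two. Combining a solution with two copies of a
relaxed optimum parallels the persistence proof in~\cite{iwy}. What we believe to
be new is the splitting lemma for $T$-paths and the derivation of the whole
theorem from it.

\paragraph{Notation}

Graphs are finite, simple and undirected, and a path may consist of a single
vertex. For $S\subseteq V$, the set $N(S)$ consists of the vertices outside $S$
that have a neighbour in $S$; we abbreviate $N(\{v\})$ to $N(v)$. A
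\emph{weighting} is a function $a\colon V\to\mathbb{R}_{\ge0}$ that vanishes on
$T$. We write $a(P)$ for the total weight of the vertices of a path $P$, and
$|a|$ for the total weight of $V$. The indicator function of a set $X$ is
$\mathbf{1}_X$. For an edge $tw$ with $t\in T$ and $w\notin T$, the graph $G-w$
arises by deleting $w$, and $G/tw$ by merging $w$ into the terminal $t$.

\section{The algorithm for \textsc{Multiway Cut}}\label{sec:alg}

Fix an instance $I=(G,T,k)$. It is convenient to consider~\eqref{eq:lp} at all
scales at once.

\begin{definition}
For $r>0$, an \emph{$r$-cover} of $I$ is a weighting $a$ such that $a(P)\ge r$
for every $T$-path $P$.
\end{definition}

The feasible points of~\eqref{eq:lp} are exactly the $1$-covers. Dividing by $r$,
we get
\begin{equation}\label{eq:scale}
|a|\ge r\cdot LP(I)\qquad\text{for every $r$-cover $a$.}
\end{equation}

\begin{lemma}[Splitting]\label{lem:split}
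Let $r\ge3$, and let $a$ be an $r$-cover with no value in the open interval
$(0,1)$. Then $a=b+c$, where $b$ is a $2$-cover with values in $\{0,1,2\}$ and
$c$ is an $(r-2)$-cover. Moreover, for $w\in N(T)$ we have $c_w>0$ if and only
if $a_w>1$.
\end{lemma}

\begin{proof}
For $t\in T$, let $U_t$ be the set of vertices reachable from $t$ by a path of
$a$-weight zero. It contains no other terminal. Say that $v$ \emph{borders} $t$
if $v\in N(U_t)$; then $a_v>0$, and so $a_v\ge1$. Call a path $Q$ a \emph{link}
if there are distinct terminals $t,t'$ such that the first vertex of $Q$ borders
$t$ and the last borders $t'$. In that case $U_t\cup Q\cup U_{t'}$ contains a
$T$-path, so $a(Q)\ge r$. Define
\[
b_v=\min\bigl(2,\ \text{the number of terminals that $v$ borders}\bigr),
\qquad c=a-b.
\]

If $b_v=1$, then $c_v=a_v-1\ge0$. If $b_v=2$, then $v$ by itself is a link, so
$a_v\ge3$ and $c_v\ge1$. Hence $b$ and $c$ are weightings. These two cases also
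prove the last assertion of the lemma, because a vertex $w\in N(T)$ with $b_w=0$
lies in some $U_t$ and has $a_w=c_w=0$.

Now let $P$ be a $T$-path from $t$ to $t'$. Its first vertex outside $U_t$
borders $t$, and its last vertex outside $U_{t'}$ borders $t'$. Whether or not
these two vertices coincide, $b(P)\ge2$, and the subpath joining them is a link.

Let $Q$ be a shortest link among the subpaths of $P$. We claim that $b(Q)=2$.
This is clear if $Q$ is a single vertex. Otherwise, by minimality, each end of
$Q$ borders exactly one terminal. These two terminals differ, so an inner vertex
bordering any terminal would form a shorter link with one of the ends. Thus $b$
is $1$ at both ends of $Q$ and $0$ in between, as claimed. We conclude that
$c(P)\ge c(Q)=a(Q)-2\ge r-2$.
\end{proof}

The first application is the half-integrality theorem of~\cite{gvy}.

\begin{lemma}\label{lem:half}
If $LP(I)$ is finite, then $I$ has a $2$-cover of total weight $2LP(I)$ with
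values in $\{0,1,2\}$. In particular, $2L(I)$ is an integer.
\end{lemma}

\begin{proof}
Let $x$ be an optimum of~\eqref{eq:lp}, and take $r\ge3$ so large that $rx$ has
no value in $(0,1)$. Split $rx=b+c$ by Lemma~\ref{lem:split}. By~\eqref{eq:scale},
\[
2LP(I)\le|b|=r\cdot LP(I)-|c|\le r\cdot LP(I)-(r-2)LP(I)=2LP(I).\qedhere
\]
\end{proof}

We turn to the algorithm. An edge $tw$ with $t\in T$ and $w\notin T$ gives two
smaller instances,
\[
I_0=(G/tw,\,T,\,k)\qquad\text{and}\qquad I_1=(G-w,\,T,\,k-1).
\]
For $i\in\{0,1\}$ and $r>0$,
\begin{equation}\label{eq:child}
\text{the $r$-covers of $I_i$ are exactly the restrictions of the $r$-covers $a$
of $I$ with $a_w=ir$.}
\end{equation}
Indeed, contracting an edge whose ends both have weight zero changes no distance
between terminals, while giving $w$ weight $r$ settles the paths through $w$ and
leaves just the paths of $G-w$. Take $r=1$ in~\eqref{eq:child}. For indicator
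functions it says that $I_i$ has a solution if and only if $I$ has a solution $X$
with $|X\cap\{w\}|=i$. For arbitrary weightings it gives $LP(I)\le LP(I_i)+i$,
that is, $L(I_i)\le L(I)$.

The algorithm always executes the first of the following three rules that
applies.

\begin{reduction}\label{red:stop}
If $L(I)<0$, answer NO. Otherwise, if $N(T)=\emptyset$, answer YES.
\end{reduction}

A solution $X$ satisfies $LP(I)\le|X|\le k$, which justifies the first answer.
If $L(I)\ge0$, then $k\ge0$ and no two terminals are adjacent. If also
$N(T)=\emptyset$, then the empty set is a solution.

\begin{reduction}\label{red:free}
If $L(I_i)=L(I)$ for some edge $tw$ as above and some $i\in\{0,1\}$, replace $I$
by $I_i$.
\end{reduction}

To justify this rule, we must turn a solution $X$ of $I$ into a solution $Y$ of
$I$ with $|Y\cap\{w\}|=i$. Lemma~\ref{lem:half} applied to $I_i$, together
with~\eqref{eq:child}, provides an integral $2$-cover $d$ of $I$ with $d_w=2i$
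and $|d|=2LP(I_i)+2i=2LP(I)$. Then
\[
a=d+\mathbf{1}_X
\]
is an integral $3$-cover. Split $a=b+c$ by Lemma~\ref{lem:split}. The summand $c$
is an integral $1$-cover, and by~\eqref{eq:scale},
\[
|c|=2LP(I)+|X|-|b|\le|X|.
\]
So $Y=\{v:c_v>0\}$ is a solution. By the last assertion of
Lemma~\ref{lem:split}, $w\in Y$ if and only if $a_w>1$. Since
$a_w\in\{2i,2i+1\}$, this holds exactly when $i=1$, as required.

\begin{branch}
Choose any edge $tw$ with $t\in T$ and $w\notin T$, and solve $I_0$ and $I_1$
recursively. Answer YES if at least one of them has a solution, and NO otherwise.
\end{branch}

The rule is correct because a solution either avoids $w$ or contains it. As
Reduction~\ref{red:free} does not apply, both $L(I_0)$ and $L(I_1)$ are smaller
than $L(I)$. By Lemma~\ref{lem:half}, both are at most $L(I)-\frac12$ (possibly
$-\infty$).

We now bound the running time on an input with $L(I)\ge0$. Every call of
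Reduction~\ref{red:free} or of the branching rule removes a vertex, so the
recursion has depth at most $|V|$. Branching happens only while the parameter is
non-negative, so each root-to-leaf path has at most $2L(I)+1$ branchings. Hence
there are at most $2\cdot4^{L(I)}$ leaves.

Each step solves~\eqref{eq:lp} for at most $2|E|+1$ instances, and this takes
polynomial time by the usual compact formulation. Namely, introduce variables
$p_{t,v}$ for $t\in T$ and $v\in V$, and replace the path constraints by
\[
p_{t,t}=0,\qquad
p_{t,v}\le p_{t,u}+x_v\ \text{ for adjacent $u,v$},\qquad
p_{t,t'}\ge1\ \text{ for } t'\in T\setminus\{t\}.
\]
Summing these along a $T$-path gives its constraint. Conversely, a $1$-cover $x$
satisfies them when $p_{t,v}$ is the minimum of $1$ and the least $x$-weight of a
path from $t$ to $v$. Exploring the recursion depth first, we arrive at the main
theorem of~\cite{cppw}.

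\begin{theorem}\label{thm:main}
Every instance $I$ of \nmc can be decided in $O^*(4^{L(I)})$ time and polynomial
space.
\end{theorem}

\section{From the LP bound to other parameters}\label{sec:other}

For completeness we deduce the remaining running times of~\cite{cppw}, following
the arguments given there. Assume that there are $s\ge2$ terminals, no two of
them adjacent. Let $m(I,t)$ be the least number of non-terminals whose deletion
separates $t$ from $T\setminus\{t\}$, and put $C(I)=k-\max_{t\in T}m(I,t)$.

\begin{corollary}
\nmc can be decided in $O^*\bigl(2^{\min(C(I),\,\frac{s-2}{s-1}k)}\bigr)$ time,
and hence in $O^*(2^k)$ time.
\end{corollary}

\begin{proof}
A set separating $t$ from the other terminals in $I_i$ does so in $I$, after
adding $w$ if $i=1$. Thus $m(I,t)\le m(I_i,t)+i$, and Reduction~\ref{red:free}
increases neither $C(I)$ nor $k$. We may therefore assume that neither reduction
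applies.

Let $d$ be the $2$-cover of Lemma~\ref{lem:half}. If $d_w=2i$ for some
$w\in N(T)$ and $i\in\{0,1\}$, then~\eqref{eq:child} gives
$LP(I_i)+i\le LP(I)$, so Reduction~\ref{red:free} applies. Hence $d=1$ on $N(T)$.
It follows that $|N(T)|\le2LP(I)$ and that no two terminals have a common
neighbour.

Let $t_0$ be a terminal of largest degree $\Delta$. The set
$X=N(T)\setminus N(t_0)$ meets every $T$-path, so we answer YES if $|X|\le k$.
Otherwise,
\[
2L(I)\le2k-|N(T)|=2k-|X|-\Delta<k-\Delta.
\]
Here $k-\Delta\le C(I)$, since $m(I,t)\le|N(t)|\le\Delta$ for every terminal $t$.
Also $k-\Delta<\frac{s-2}{s-1}k$, since $k<|X|\le(s-1)\Delta$.
Theorem~\ref{thm:main} finishes the proof.
\end{proof}

In \vcamm we ask whether a graph $H$ with matching number $\mu$ has a vertex
cover of size at most $\mu+k$. In \asat we ask whether a $2$-CNF formula can be
made satisfiable by discarding at most $k$ clauses.

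\begin{corollary}
Both \vcamm and \asat can be decided in $O^*(4^k)$ time.
\end{corollary}

\begin{proof}
Attach a new pendant terminal to each vertex of $H$. A set of non-terminals now
meets all $T$-paths exactly when it is a vertex cover of $H$. A maximum matching
yields $\mu$ disjoint $T$-paths, so the instance $I$ with budget $\mu+k$ has
$L(I)\le k$, and Theorem~\ref{thm:main} applies. Finally, \asat reduces to \vcamm
in polynomial time with the same value of $k$; see~\cite[Section~3]{cppw}.
\end{proof}

\section{Conclusions}

The two properties of the relaxation that drive the $O^*(4^{k-LP})$ algorithm
have a common source. Subtracting the doubled rounding of Garg, Vazirani and
Yannakakis from a suitably scaled weighting lowers the minimum distance between
terminals by at most two, whether or not the weighting is optimal.

The relaxations studied in~\cite{lw,iyy} have constraints that may count a vertex
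twice. Can their half-integrality and persistence be obtained from an equally
short splitting argument?

\begin{thebibliography}{99}

\bibitem{cppw}
M.~Cygan, M.~Pilipczuk, M.~Pilipczuk, and J.~O. Wojtaszczyk.
On multiway cut parameterized above lower bounds.
\emph{ACM Transactions on Computation Theory}, 5(1), Article~3, 2013.
Section numbers refer to arXiv:1107.1585.

\bibitem{dahlhaus}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and
M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM Journal on Computing}, 23(4):864--894, 1994.

\bibitem{gvy}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
Multiway cuts in node weighted graphs.
\emph{Journal of Algorithms}, 50(1):49--61, 2004.

\bibitem{guillemot}
S.~Guillemot.
FPT algorithms for path-transversals and cycle-transversals problems in graphs.
In \emph{Proceedings of IWPEC 2008}, pages 129--140, 2008.

\bibitem{hht}
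J.~Herzog, T.~Hibi, and N.~V. Trung.
Symbolic powers of monomial ideals and vertex cover algebras.
\emph{Advances in Mathematics}, 210(1):304--322, 2007. arXiv:math/0512423.

\bibitem{iwy}
Y.~Iwata, M.~Wahlstr\"om, and Y.~Yoshida.
Half-integrality, LP-branching, and FPT algorithms.
\emph{SIAM Journal on Computing}, 45(4):1377--1411, 2016. arXiv:1310.2841.

\bibitem{iyy}
Y.~Iwata, Y.~Yamaguchi, and Y.~Yoshida.
0/1/all CSPs, half-integral $A$-path packing, and linear-time FPT algorithms.
In \emph{Proceedings of FOCS 2018}. arXiv:1704.02700.

\bibitem{khachiyan}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Doklady Akademii Nauk SSSR}, 244:1093--1096, 1979.

\bibitem{lw}
E.~Lee and M.~Wahlstr\"om.
LP-branching algorithms based on biased graphs.
arXiv:1610.06060. Preliminary version by M.~Wahlstr\"om in
\emph{Proceedings of SODA 2017}.

\bibitem{nt}
G.~L. Nemhauser and L.~E. Trotter.
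Vertex packings: structural properties and algorithms.
\emph{Mathematical Programming}, 8:232--248, 1975.

\bibitem{xiao}
M.~Xiao.
Simple and improved parameterized algorithms for multiterminal cuts.
\emph{Theory of Computing Systems}, 46(4):723--736, 2010.

\end{thebibliography}

\end{document}
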